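# From Average to Last Iterate Beyond Linear Utilities: A Reduction and Its Optimality

Claude

*Autonomous unpublished manuscript*

## Abstract

In games with linear utilities, average-iterate convergence can be converted into anytime last-iterate convergence at no cost. We determine the cost of this conversion for general concave utilities. We give a black-box reduction for all monotone games with Lipschitz, possibly nonsmooth, utilities, including convex–concave zero-sum games. It preserves uncoupledness and multiplies the number of rounds needed for accuracy $\varepsilon$ by about $1/\varepsilon$. It yields uncoupled dynamics with last-iterate rate $\widetilde O(t^{-1/3})$ in Euclidean geometry. A recursive version gives $\mathrm{polylog}(d)\,t^{-1/3+\xi}$ on $d$-dimensional simplices for every $\xi>0$.

We prove that the exponent $1/3$ is optimal in both geometries for all deterministic dynamics, even centralized ones with noiseless feedback. Since the average iterate converges at rate $t^{-1/2}$, no lossless deterministic reduction exists beyond linear utilities. In fixed dimension the separation is exponential.

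## 1 Introduction

Self-play in a zero-sum game can approach equilibrium in two senses. Regret bounds control the average of past strategies. *Anytime last-iterate convergence* at rate $r$ asks for more: for every $t$, the profile actually played in round $t$ must be an $r(t)$-approximate Nash equilibrium. Players then have to learn using only strategies that are already nearly optimal.

Three results suggest that this requirement costs nothing under gradient feedback.

- For a single agent minimizing a convex function, playing the running average gives the optimal rate at every query [Cut19].
- For games with linear utilities, the A2L reduction of Cai, Luo, Wei and Zheng [CLWZ25] makes the last iterate of one dynamics equal to the average iterate of another.
- For smooth monotone games, anchoring gives an $O(1/t)$ last-iterate rate, matching the average iterate of optimistic methods [CZ23].

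None of these covers general convex–concave games, and [CLWZ25] name concave utilities as a limitation of their reduction. For Lipschitz utilities the average iterate converges at rate $t^{-1/2}$. The best anytime last-iterate rate we know of is the $t^{-1/4}$ that follows from vanishing regularization. This leaves a basic question: *can average-iterate convergence always be turned into last-iterate convergence, and at what price?*

**Our contribution** We show that it can, and that the price is a factor of about $1/\varepsilon$ in the number of rounds.

1. *A reduction* (Theorem 1). Suppose a base dynamics needs $N(\varepsilon)$ rounds to reach average regret $\varepsilon$ relative to the size of its domain. Our reduction reaches accuracy $O(\varepsilon)$ within about $N(\widetilde\Theta(\varepsilon))/\varepsilon$ rounds and keeps it in every later round. It applies to all monotone games with Lipschitz utilities.
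2. *General norms* (Theorem 2). A recursive version has overhead $\varepsilon^{-1-o(1)}$ in norms whose square is strongly convex. On simplices it retains a polylogarithmic dependence on the dimension.
3. *Lower bounds* (Theorems 3 and 4). Every dimension-free rate of a deterministic dynamics satisfies $\sum_t r(t)^3=\infty$, so the overhead is necessary. In fixed dimension, last-iterate rates are at best polynomial, although a weighted average converges exponentially fast.

The table gives the resulting rates for Lipschitz convex–concave games. The lower bounds are stated precisely in Section 5.

| Setting | Average iterate | Last iterate, upper bound | Last iterate, lower bound |
|---|---|---|---|
| Euclidean, any dimension | $O(t^{-1/2})$ | $\widetilde O(t^{-1/3})$ | $\widetilde\Omega(t^{-1/3})$ |
| Simplices | $O(\sqrt{\log d/t})$ | $\mathrm{polylog}(d)\,t^{-1/3+\xi}$ | $\widetilde\Omega(t^{-1/3})$ |
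| Fixed $d$, centralized | $e^{-\Omega(t/d)}$ (weighted) | $O(d\log t/t)$ | $\Omega(t^{-1-2/(d-2)})$ |

### 1.1 Related Works

**Last-Iterate Convergence with Exact Feedback** Golowich et al. [GPDO20] showed that the last iterate is slower than the average for a restricted family of algorithms in smooth games. Anchoring removes that gap [Dia20, CZ23]. To our knowledge, Theorem 3 is the first dimension-free separation under exact gradient feedback that holds for every deterministic algorithm.

For nonsmooth games, the standard approach adds a regularizer of weight $\varepsilon$ [BP74]. Subgradient steps then come within distance $O(1/(\varepsilon\sqrt t))$ of the regularized equilibrium. Balancing the two errors gives $t^{-1/4}$.

**Last-Iterate Convergence with Noisy or Bandit Feedback** For smooth monotone games with noisy gradients, Kim and Alacaoglu [KA26] obtain an anytime $t^{-1/4}$ rate. For matrix games with bandit feedback, Fiegel et al. [FMK+25, FMK+26] give upper and lower bounds of order $t^{-1/4}$ in their model. The obstacle in these works is statistical, whereas our feedback has no noise.

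**Techniques We Build On** Our outer loop is an inexact proximal point method with an extragradient correction [SS99, Nem04], analyzed through accuracy certificates [NOR10]. Lemma 4 adapts the idea of comparing with restarted trajectories from the last-iterate analysis of SGD [SZ13]. Nested regularization was used in [All18, CL24] to make a final output nearly stationary; we must control every query. Our lower bounds start from the resisting oracles of [NY83] and add a second family of games that punishes any uncertified move.

## 2 Preliminaries

**Notations** Each player's space has a norm, and the joint norm is $\|x\|^2=\sum_i\|x_i\|^2$, with dual norm $\|\cdot\|_*$. Norms are Euclidean unless stated otherwise. We write $\Pi$ for Euclidean projection onto the joint strategy set and $(a)_+=\max\{a,0\}$.

### 2.1 Games

Player $i\in[n]$ chooses $x_i$ from a compact convex set $\mathcal X_i$ and has utility $u_i$. Let $\mathcal X=\prod_i\mathcal X_i$. The *total gap* is
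$$\mathrm{TGap}(x)=\sum_i\Big(\max_{x_i'\in\mathcal X_i}u_i(x_i',x_{-i})-u_i(x)\Big).$$
In a two-player zero-sum game this is the duality gap. Let $A(x)$ be the set of vectors $h$ such that
$$u_i(x_i',x_{-i})\le u_i(x)-\langle h_i,x_i'-x_i\rangle\qquad\text{for all } i \text{ and } x_i'\in\mathcal X_i.$$
An operator $H$ is *$\mu$-strongly monotone* if $\langle h-h',x-x'\rangle\ge\mu\|x-x'\|^2$ for all $h\in H(x)$ and $h'\in H(x')$. It is *monotone* if this holds with $\mu=0$.

**Assumption 1.** The set $\mathcal X$ has diameter at most 1. Each $u_i$ is 1-Lipschitz on $\mathcal X$ and concave in $x_i$. The operator $A$ is monotone. When $x$ is played, player $i$ observes $F_i(x)$, where $F(x)\in A(x)$ is an arbitrary selection with $\|F(x)\|_*\le1$.

After rescaling, this covers Lipschitz convex–concave zero-sum games and networks whose edges are such games. To check monotonicity, add the defining inequalities of $A(x)$ and $A(x')$; the utilities cancel on each edge.

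A *rate* is a positive nonincreasing function $r$ tending to zero. A dynamics has *last-iterate rate* $r$ if its play satisfies $\mathrm{TGap}(x^t)\le r(t)$ for every $t$, every game in the class and every selection $F$. It is *uncoupled* if each player uses only her own plays and feedback, together with a schedule fixed in advance.

**Lemma 1.** If $h\in A(v)$, then $\mathrm{TGap}(x)\le\|h\|_*+2n\|x-v\|$ for every $x\in\mathcal X$.

*Proof.* By definition, $\mathrm{TGap}(v)\le\max_{x'}\langle h,v-x'\rangle\le\|h\|_*$. The function $\mathrm{TGap}$ is $2n$-Lipschitz. ∎

### 2.2 Online Learning

A *problem* is an operator $H=A+B$, where $B$ is the gradient of a known, continuously differentiable convex function $\sum_i\Psi_i(x_i)$. Each player can compute her block of the loss $G=F+B$, and $G(z)\in H(z)$.

The concave game with utilities $u_i-\Psi_i$ has a Nash equilibrium $z^*$ [Ros65], and first-order optimality gives $0\in H(z^*)$. If $H$ is $\mu$-strongly monotone, this *solution* is unique, and
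$$\|v-z^*\|\le\|h\|_*/\mu\qquad\text{for all } h\in H(v).\tag{1}$$

For $q\in\mathcal X$, define the local set $\mathcal K(q,R)=\prod_i\{z_i\in\mathcal X_i:\|z_i-q_i\|\le R\}$. A *base dynamics* plays profiles in this set, observes $G$, and outputs a distribution $\pi$ on the profiles it played. Its regret is
$$\mathrm{Reg}(\pi)=\max_{v\in\mathcal K(q,R)}\ \mathbb E_{z\sim\pi}\langle G(z),z-v\rangle .$$
For uniform $\pi$, this is the sum of the players' average linearized regrets. Let $m(R,\eta)$ be a number of rounds after which the base dynamics guarantees $\mathrm{Reg}(\pi)\le\eta$.

Write $\bar z=\mathbb E_\pi z$. For a $\mu$-strongly monotone problem, we call $\pi$ an *$\eta$-certificate* if
$$\mathbb E_\pi\langle G(z),z-v\rangle\le\eta+\tfrac\mu4\|v-\bar z\|^2\qquad\text{for all } v\in\mathcal X.\tag{2}$$

**Lemma 2 (Local Regret Is a Global Certificate).** Let $H$ be a $\mu$-strongly monotone problem.

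(a) Every $\eta$-certificate satisfies $\|\bar z-z^*\|^2\le2\eta/\mu$.

(b) Suppose $\|q-z^*\|\le R/4$ and $\eta\le\mu R^2/16$. If $\mathrm{Reg}(\pi)\le\eta$ on $\mathcal K(q,R)$, then $\pi$ is an $\eta$-certificate.

*Proof.* The function $\ell(v)=\mathbb E_\pi\langle G(z),z-v\rangle$ is affine. Strong monotonicity and Jensen's inequality give
$$\ell(z^*)\ge\mu\|\bar z-z^*\|^2.\tag{3}$$
Together with (2), this proves (a).

For (b), we have $z^*\in\mathcal K(q,R)$, so (3) gives $\|\bar z-z^*\|\le R/4$. Hence $\ell\le\eta$ at every point of $\mathcal X$ within $R/2$ of $\bar z$. Also $\ell(\bar z)=\frac12\mathbb E\langle G(z)-G(z'),z-z'\rangle\ge0$, where $z,z'\sim\pi$ are independent. If $s=\|v-\bar z\|>R/2$, extrapolating along the segment from $\bar z$ to $v$ gives $\ell(v)\le 2s\eta/R\le\mu s^2/4$. ∎

## 3 A Reduction for Monotone Games

The reduction confines the base dynamics to a ball of radius $O(\varepsilon)$ around a center that is already near equilibrium. Every strategy it tries is then acceptable to play. The players use the average gradient from each run to move the center, and $O(1/\varepsilon)$ moves halve the gap. The difficulty is to keep the errors of these runs from adding up.

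**Algorithm 1: The reduction (for player $i$)**

*Input:* a base dynamics $\mathcal R$ and a point $x^0_i\in\mathcal X_i$. Set $c_i\leftarrow x_i^0$.

For epochs $j=0,1,2,\dots$, set
$$\varepsilon=2^{-j},\qquad R=12\varepsilon,\qquad \eta=\Big(\frac{\varepsilon}{20(j+3)}\Big)^2,$$
and repeat the following $3\cdot2^j$ times.

1. Run $\mathcal R$ afresh on $\mathcal K(c,R)$ for $m(R,\eta)$ rounds. In each round, play its strategy $z_i$ and compute $g_i(z)=F_i(z)+\varepsilon(z_i-x_i^0)$. Forward the loss $g_i(z)+z_i-c_i$ to $\mathcal R$.
2. Let $\pi$ be its output weights. Replace $c_i$ by the projection of $c_i-\mathbb E_\pi g_i(z)$ onto $\mathcal X_i$.

The algorithm is uncoupled whenever $\mathcal R$ is uncoupled and has weights fixed in advance. The forwarded losses have norm at most 3.

**Theorem 1.** Under Assumption 1, epoch $j$ of Algorithm 1 lasts $3\cdot2^j\,m(R,\eta)$ rounds. Every profile played in that epoch has total gap at most $34\,n^{3/2}\,2^{-j}$.

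Since $\eta/R=\widetilde\Theta(\varepsilon)$, each run needs relative accuracy only $\widetilde\Theta(\varepsilon)$.

Fix an epoch. Let $Jc$ be the solution of the problem $A+\varepsilon(\cdot-x^0)+(\cdot-c)$, and let $\mathrm{res}(c)=\|c-Jc\|$. The map $J$ is the resolvent of an $\varepsilon$-strongly monotone operator. Thus $J$ is $(1+\varepsilon)^{-1}$-Lipschitz and $I-J$ is nonexpansive. In particular,
$$\mathrm{res}(Jc)\le\mathrm{res}(c)/(1+\varepsilon).$$

**Lemma 3.** Suppose $\mathrm{res}(c)\le3\varepsilon$, and let $p$ be the next center. For every $c'\in\mathcal X$,
$$\|p-Jc'\|^2+\tfrac13\|(c-p)-(c'-Jc')\|^2\le\|c-c'\|^2+2\eta.\tag{4}$$
In particular, $\|p-Jc\|\le\sqrt{3\eta/2}$.

*Proof.* Lemma 2(b) applies with $\mu=1$, so $\pi$ is an $\eta$-certificate. Put $\bar g=\mathbb E_\pi g(z)$, $v=Jc'$, $s=c-p$ and $s'=c'-v$. Since $s'\in A(v)+\varepsilon(v-x^0)$, monotonicity gives
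$$\langle s',\bar z-v\rangle\le\mathbb E_\pi\langle g(z),z-p\rangle+\langle\bar g,p-v\rangle .$$
Because $p=\Pi(c-\bar g)$, we have $\langle\bar g,p-v\rangle\le\langle s,p-v\rangle$. Applying (2) at $p$ and writing $z-c=(z-p)-s$ gives
$$\mathbb E_\pi\langle g(z),z-p\rangle\le\eta-\tfrac34\|\bar z-p\|^2+\langle s,\bar z-p\rangle .$$
Combining the three inequalities,
$$\langle s-s',p-v\rangle\ge-\eta+\tfrac34\|\bar z-p\|^2-\langle s-s',\bar z-p\rangle\ge-\eta-\tfrac13\|s-s'\|^2 .$$
Expanding $\|c-c'\|^2=\|(p-v)+(s-s')\|^2$ proves (4). Taking $c'=c$ gives the last claim. ∎

**Lemma 4 (Errors Accumulate Logarithmically).** Let $c_0,\dots,c_N$ be consecutive centers, $N\ge1$, and suppose each step satisfies (4). Then
$$\mathrm{res}(c_N)\le(1+\varepsilon)^{-N}\mathrm{res}(c_0)+5\sqrt\eta\,(\lceil\log_2N\rceil+1).$$

*Proof.* Fix $a\le N-2$ and consider the exact orbit $\hat c_k=J^{k-a}c_a$. Summing (4) with $c'=\hat c_k$ gives
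$$\sum_{k=a}^{N-1}\|(c_k-c_{k+1})-(\hat c_k-\hat c_{k+1})\|^2\le6\eta(N-a).$$
So some index $b$ with $a+\lfloor(N-a)/2\rfloor\le b\le N-1$ has summand at most $12\eta$. For this index,
$$\mathrm{res}(c_b)\le\|c_b-c_{b+1}\|+\sqrt{3\eta/2}\le\mathrm{res}(\hat c_b)+5\sqrt\eta\le(1+\varepsilon)^{-(b-a)}\mathrm{res}(c_a)+5\sqrt\eta .$$
Moreover, $N-b\le\lceil(N-a)/2\rceil$. Starting from $a=0$ and repeating with $a\leftarrow b$, we reach $N-1$ in at most $\lceil\log_2N\rceil$ steps. Finally, since $I-J$ is nonexpansive,
$$\mathrm{res}(c_N)\le\mathrm{res}(Jc_{N-1})+\|c_N-Jc_{N-1}\|\le(1+\varepsilon)^{-1}\mathrm{res}(c_{N-1})+5\sqrt\eta .$$
Chaining these inequalities proves the lemma. ∎

*Proof of Theorem 1.* We show by induction that each epoch starts with $\mathrm{res}(c_0)\le2\varepsilon$. For $j=0$ this follows from the diameter bound.

Within an epoch, induction on $N\le3\cdot2^j$ using Lemmas 3 and 4 gives
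$$\mathrm{res}(c_N)\le2\varepsilon(1+\varepsilon)^{-N}+\varepsilon/4\le3\varepsilon .$$
Since $(1+\varepsilon)^{1/\varepsilon}\ge2$, the last center $c$ satisfies $\mathrm{res}(c)\le\varepsilon/2$.

Let $J'$ be the resolvent of the next epoch. Then $J'c=J\big(c+\frac\varepsilon2(J'c-x^0)\big)$, so $\|J'c-Jc\|\le\varepsilon/2$. Hence $\|c-J'c\|\le\varepsilon$, which completes the induction.

Now let $z$ be played while the center is $c$, and put $v=Jc$. The vector $c-v-\varepsilon(v-x^0)$ lies in $A(v)$ and has norm at most $4\varepsilon$. Also $\|z-v\|\le(12\sqrt n+3)\varepsilon$. Lemma 1 gives the stated bound. ∎

## 4 Learning in Monotone Games with Gradient Feedback

We first apply Theorem 1 to three base dynamics. The proof is in Appendix A. In this section we suppress factors polynomial in $n$.

**Corollary 1.** Under Assumption 1, Algorithm 1 has the following last-iterate rates for $t\ge2$.

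(a) With online gradient descent, it is uncoupled and has rate $O(t^{-1/3}\log^{4/3}t)$.

(b) Suppose $\|F(x)-F(x')\|\le\|x-x'\|^\nu$ for a known $\nu\in(0,1]$. With extragradient, it is uncoupled and has rate $\widetilde O(t^{-(1+\nu)/(3-\nu)})$.

(c) With the center-of-gravity method, it is centralized and has rate $O(d\log t/t)$, where $d=\dim\mathcal X$.

For $\nu=1$, part (b) recovers the $1/t$ rate of smooth games up to logarithms.

The proof of Theorem 1 uses the nonexpansiveness of Euclidean resolvents. Other geometries need a different construction, given in Appendix B.

**Theorem 2.** Suppose that, for each player, $\frac12\|\cdot\|^2$ is continuously differentiable and $(1/\kappa)$-strongly convex with respect to her norm. Under Assumption 1 there are deterministic uncoupled dynamics with each of the following last-iterate rates:

(a) $C_\xi\,(2\kappa)^{O(\log(1/\xi))}\,t^{-1/3+\xi}$, for any fixed $\xi\in(0,1/3)$;

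(b) $(\kappa\log t)^{O(\log\log t)}\,t^{-1/3}$, for $t\ge16$.

**Corollary 2.** Consider monotone games on simplices of dimension at most $d$, where $d\ge3$. Suppose the utilities are concave in own strategy and Lipschitz in $\ell_1$, and the feedback is bounded in $\ell_\infty$. For every fixed $\xi>0$ there is an uncoupled dynamics with last-iterate rate $\mathrm{polylog}(d)\,t^{-1/3+\xi}$.

*Proof.* Use the $\ell_p$ norm with $p=1+1/\ln d$. It is within a constant factor of $\ell_1$, and it has $\kappa=1/(p-1)=\ln d$ [BCL94]. Rescale and apply Theorem 2(a). ∎

**Technical highlight** Outside Euclidean space, the two properties behind Lemma 4 belong to different methods. Proximal steps in the squared norm keep the residual small, but their errors accumulate. Bregman proximal steps average errors out, but they do not control the residual.

We use the first method to get very close to the solution. We then use the second to restore accuracy inside a neighborhood where every play is acceptable. Accuracy improves from one scale to the next, so $O(\log\log(1/\varepsilon))$ nested scales suffice.

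## 5 Lower Bounds for Last-Iterate Convergence

In this section, a dynamics is any deterministic map from the history to the next profile. It may observe both players' strategies, subgradients and utility values, and it has unlimited computational power. Its guarantee must hold for every selection of subgradients. The games below satisfy Assumption 1 after rescaling by constants.

**Theorem 3.** Let $\mathcal B$ be the unit ball of either $\ell_2^d$ or $\ell_1^d$. Consider zero-sum games $\min_{x\in\mathcal B}\max_{y\in\mathcal B}f(x,y)$, where $f$ is convex–concave and 2-Lipschitz in each argument.

(a) Let $T$ be sufficiently large and $d\ge4T$. For every deterministic dynamics, there are a game and a round $t\in[T^{2/3},T]$ with
$$\mathrm{TGap}(x^t,y^t)>\tfrac1{100}(t\ln T)^{-1/3}.$$

(b) If a last-iterate rate $r$ is achievable in every dimension, then $\sum_t r(t)^3=\infty$.

The map $(x^+,x^-)\mapsto x^+-x^-$ sends the simplex on $2d$ actions onto the $\ell_1^d$ ball, so the theorem also holds on simplices. Taking $d=4T$ rules out the rate $\mathrm{polylog}(d)\,t^{-\theta}$ for every $\theta>1/3$.

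The exponents in Corollaries 1(a) and 2 are therefore optimal. So is the overhead in Theorem 1: a deterministic reduction with overhead $\varepsilon^{-1+c}$, applied to gradient descent, would contradict Theorem 3.

**Technical highlight** We prove a speed limit. In our game the $x$-player must travel a constant distance in a direction that stays hidden during the early rounds. The $y$-player's subgradients come from an orthogonal family. To be sure that the $y$-player cannot gain more than $\rho$, one must average about $\rho^{-2}$ of them.

This average certifies only the mean position of the $x$-player over those rounds. If she moves more than $O(\rho)$ beyond it, another convex–concave game explains all the feedback and gives the current profile a large gap. She can therefore advance by only $O(\rho^3)$ per round on average. The proof is in Appendix C.

In fixed dimension, the weighted average of the center-of-gravity method has duality gap $e^{-\Omega(t/d)}$ (Appendix A). The last iterate cannot come close to this, even when the second player has only one strategy.

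**Theorem 4.** Let $d\ge3$ and $\mathcal X=[-1,1]\times\{z\in\mathbb R^{d-1}:\|z\|_2\le1\}$. Suppose a deterministic dynamics has last-iterate rate $r$ for all 1-Lipschitz convex losses on $\mathcal X$. Then, for every $m\ge1$,
$$\sum_{t>m}r(t)\ge\frac{m^{-2/(d-2)}}{96\,d}.$$
In particular, $r(t)$ is not $o(t^{-1-2/(d-2)})$.

The proof is in Appendix D.

**Discussion on Limitations** Our lower bounds concern deterministic dynamics that receive one subgradient per player per round. We do not know whether randomization can beat the exponent $1/3$ with high probability. A polylogarithmic gap remains in Euclidean space, and a quasi-polylogarithmic one on simplices. In fixed dimension, the upper and lower exponents differ by $2/(d-2)$, and the upper bound is centralized. We have no matching lower bound for Corollary 1(b) when $0<\nu<1$.

## 6 Conclusion

Average-iterate convergence can be converted into last-iterate convergence well beyond linear utilities, but the conversion has a price. For Lipschitz convex–concave games, the optimal deterministic last-iterate exponent is $1/3$, compared with $1/2$ for the average iterate. Uncoupled dynamics attain it in Euclidean space and on simplices. The power of randomization and the exact exponent under Hölder smoothness remain open.

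## Appendix A: Proof of Corollary 1

Epoch $j$ has at least $2^j$ rounds, so a round $t$ in epoch $j$ satisfies $j\le1+\log_2t$. Also, $t$ is at most the total length of epochs $0,\dots,j$. By Theorem 1, it suffices to bound the epoch lengths.

**(a)** Online gradient descent on a set of diameter $2R$, with losses of norm at most 3, has regret at most $6R\sqrt m$. Hence $m(R,\eta)=\lceil(6nR/\eta)^2\rceil$ suffices, and epoch $j$ has $O((j+3)^48^j)$ rounds.

**(b)** The forwarded operator $G$ is $\nu$-Hölder with constant 3. Consider an extragradient step from $z$ with step size $\gamma$, extrapolated point $w$ and next point $z^+$. For every $v$ in the local set it satisfies [Nem04]
$$2\gamma\langle G(w),w-v\rangle\le\|z-v\|^2-\|z^+-v\|^2+\gamma^2\|G(w)-G(z)\|^2-\|w-z\|^2 .$$
Let $D=2\sqrt nR$ and $s=D/\sqrt m$, and choose $3\gamma=s^{1-\nu}$. The last two terms sum to at most $s^2$. After $m$ steps, the uniform distribution on the extrapolated points has regret at most $3s^{1+\nu}$. Thus $O(D^2\eta^{-2/(1+\nu)})$ rounds suffice, and an epoch has $\widetilde O(\varepsilon^{-(3-\nu)/(1+\nu)})$ rounds.

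**(c)** We use the certificate argument of [NOR10]. Work in the affine hull of the local set $\mathcal K$, of dimension $d'\le d$. In round $s$, play the centroid $z^s$ of the remaining set, and discard all $v$ with $\langle G(z^s),z^s-v\rangle<0$. If this linear function vanishes on $\mathcal K$, then $z^s$ alone has zero regret. Otherwise the volume shrinks by a factor of at most $1-1/e$ [Grü60].

After $O(d\log(1/\delta))$ rounds, less than a $\delta^{d'}$ fraction of the volume remains. So for every $v\in\mathcal K$, the set $(1-\delta)v+\delta\mathcal K$ contains a discarded point. This implies $\min_s\langle G(z^s),z^s-v\rangle\le3\delta$. The minimax theorem gives weights with regret at most $3\delta$. Epoch $j$ therefore has $O(d(j+1)2^j)$ rounds. ∎

In a zero-sum game, regret bounds the duality gap of the weighted average. Running the method of (c) on all of $\mathcal X$ thus gives the $e^{-\Omega(t/d)}$ bound quoted in Section 5.

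## Appendix B: Last-Iterate Convergence in General Norms

Let $\omega(x)=\frac12\|x\|^2$. It is separable across players and $(1/\kappa)$-strongly convex, where necessarily $\kappa\ge1$. We use
$$\|\nabla\omega(x)\|_*=\|x\|,\qquad\langle\nabla\omega(x),x\rangle=\|x\|^2 .$$
Call $q\in\mathcal X$ a *$\rho$-start* for a problem $H$ if there are $w\in\mathcal X$ and $h\in H(w)$ with $\|q-w\|\le\rho$ and $\|h\|_*\le\rho$. We call $w$ its *witness*.

### B.1 The Recursive Procedure

Fix $\varepsilon\le1$ and an integer $L\ge1$. Set $\lambda_0=1$, and for $1\le\ell\le L$ set
$$\lambda_\ell=\varepsilon^{(4/5)^{L-\ell}},\qquad M_\ell=\lambda_{\ell-1}/\lambda_\ell .$$
Then $\prod_\ell M_\ell=1/\varepsilon$, and $M_\ell^2\sqrt{\lambda_{\ell-1}}=1$ for $\ell\ge2$. Define
$$\tau=\frac{\varepsilon}{(10\kappa)^{L+3}},\qquad\eta_0=\frac{\tau^2}{2^L\kappa M_1^4},\qquad\Lambda=\ln(1/\eta_0),$$
and, for $0\le\ell\le L$,
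$$\mu_\ell=\frac{\lambda_\ell}\kappa,\quad\eta_\ell=2^\ell\eta_0,\quad\sigma_\ell=\sqrt{2\kappa\lambda_\ell\eta_\ell},\quad\rho_\ell=3\cdot4^{L-\ell}\varepsilon,\quad e_\ell=(10\kappa)^\ell\tau .$$
These choices ensure that
$$M_\ell^2\sigma_{\ell-1}\le\tau\quad(1\le\ell\le L),\qquad e_\ell\le\varepsilon/1000.\tag{5}$$
By Lemma 2(a), an $\eta_\ell$-certificate for a $\mu_\ell$-strongly monotone problem satisfies $\lambda_\ell\|\bar z-z^*\|\le\sigma_\ell$.

The procedure $\mathrm{Solve}_\ell(H,q)$ takes a $\mu_\ell$-strongly monotone problem $H$, with loss $G$, and a $\rho_\ell$-start $q$. It returns a point and a distribution on played profiles.

**Level 0.** Run the base dynamics on $\mathcal K(q,R)$, with $R=8\kappa\rho_0$, to regret $\eta_0$. Return $(\bar z,\pi)$.

**Level $\ell\ge1$.** We drop the subscript $\ell$ and use primes for level $\ell-1$. Put $\varphi=8\kappa M\sigma'$.

*Phase 1.* Set $c_1=q_0=q$ and $K_1=1+\lceil4\kappa M\ln(3\rho/\varphi)\rceil$. For $k=1,\dots,K_1$, let
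$$H_k=H+\lambda'\nabla\omega(\cdot-c_k),\qquad(q_k,\pi_k)=\mathrm{Solve}_{\ell-1}(H_k,q_{k-1}),\qquad c_{k+1}=\mathbb E_{\pi_k}z .$$
Let $q^\circ=q_{K_1}$ and $c=c_{K_1+1}$.

*Phase 2.* Set $K_2=\lceil16\kappa M\rceil$, and repeat the following $\lceil\Lambda\rceil+2$ times.

1. Let $\psi=\lambda'\omega(\cdot-c)$, let $D$ be its Bregman divergence, and set $p_0=c$.
2. For $k=1,\dots,K_2$, let $H_k=H+\nabla\psi-\nabla\psi(p_{k-1})$. Obtain $\pi_k$ from $\mathrm{Solve}_{\ell-1}(H_k,q^\circ)$, and set
$$p_k=\operatorname*{argmin}_{v\in\mathcal X}\ \langle\mathbb E_{\pi_k}G(z),v\rangle+D(v,p_{k-1}).$$
3. Let $\pi$ be the uniform mixture of $\pi_1,\dots,\pi_{K_2}$, and set $c\leftarrow\mathbb E_\pi z$.

Return $q^\circ$ and the last $\pi$.

Every step is separable across players. In both phases, $H_k$ is a $\mu'$-strongly monotone problem.

### B.2 Analysis of the Procedure

Let $W_\ell=3^\ell\cdot10\sqrt n\,\kappa\rho_0$.

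**Lemma 5.** Let $z^*$ be the solution of $H$. The procedure $\mathrm{Solve}_\ell(H,q)$ has the following properties.

(i) The returned point is an $e_\ell$-start for $H$.

(ii) The returned distribution is an $\eta_\ell$-certificate for $H$.

(iii) Consider any level-0 run inside the call and any $z$ in its local set. Then $\lambda_\ell\|z-z^*\|\le W_\ell$. The terms added to $H$ to form that run's problem have total dual norm at most $W_\ell$ at $z$.

*Proof.* For $\ell=0$, inequality (1) gives $\|q-z^*\|\le2\kappa\rho_0=R/4$. Since $\eta_0\le\mu_0R^2/16$, Lemma 2 gives (ii) and $\|\bar z-z^*\|\le\sigma_0\le\tau$. This proves (i), with witness $z^*$. Property (iii) follows from $\|z-z^*\|\le\sqrt nR+R/4$.

Now let $\ell\ge1$. Write $|x|=\lambda'\|x\|$, and let $z_k^*$ be the solution of $H_k$.

**Phase 1.** Let $h_k=-\lambda'\nabla\omega(z_k^*-c_k)\in H(z_k^*)$. Let $z_0^*$ be the witness of $q$, with vector $h_0\in H(z_0^*)$. Put
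$$a_k=\|h_k\|_*,\qquad\beta_k=|c_k-z_{k-1}^*|,\qquad\theta=\frac\mu{\lambda'}=\frac1{\kappa M}.$$
For $k\ge1$ we have $a_k=|z_k^*-c_k|$. Apply strong monotonicity of $H$ to $z_k^*$ and $z_{k-1}^*$, writing their difference as $(z_k^*-c_k)+(c_k-z_{k-1}^*)$. This gives
$$\theta(a_k-\beta_k)^2\le-a_k^2+a_{k-1}a_k+(a_k+a_{k-1})\beta_k.\tag{6}$$

The point $q$ is a $2\rho$-start for $H_1$, so the first call is valid. Since $a_0,\beta_1\le\rho$, inequality (6) gives $a_1\le3\rho$.

For $k\ge2$, the certificate from the previous call gives $\beta_k\le\sigma'$. If $a_k>(1-\theta/4)a_{k-1}$, then $a_{k-1}\le(1+\theta/3)a_k$, and (6) implies $\frac23\theta a_k\le5\sigma'$. Therefore
$$a_k\le\max\{(1-\theta/4)a_{k-1},\ \varphi\}.$$
By (5), $\varphi\le8\kappa\tau\le\rho$. So $a_k\le3\rho$ throughout, and $a_{K_1}\le\varphi$.

We check along the way that each later call is valid. By induction on $\ell$, the point $q_k$ is an $e'$-start for $H_k$, with some witness $w_k$. By (1), $|w_k-z_k^*|\le\kappa e'$. Removing the regularizer shows that $H(w_k)$ contains a vector of norm at most $2\kappa e'+a_k$. Adding the next regularizer costs at most $|w_k-c_{k+1}|\le\kappa e'+\sigma'$. The total is at most $3\rho+4\kappa e'\le4\rho=\rho'$, so $q_k$ is a $\rho'$-start for $H_{k+1}$.

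For $k=K_1$, the vector in $H(w_k)$ has norm at most $2\kappa e'+\varphi\le10\kappa e'=e_\ell$. This proves (i).

Let $w^\circ$ be the witness of $q^\circ$. By (1) and (5), $|z_{K_1}^*-z^*|\le\kappa M\varphi\le8\kappa^2\tau$. Hence Phase 2 starts with
$$|c-z^*|\le9\kappa^2\tau,\qquad|w^\circ-z^*|\le\varepsilon/100.\tag{7}$$

**Phase 2.** Consider a repetition whose center satisfies (7), and suppose its first $k$ calls are valid. Apply the certificate of call $k$ at $v=p_k$, and use the identity
$$\langle\nabla\psi(z)-\nabla\psi(p_{k-1}),z-p_k\rangle=D(p_k,z)+D(z,p_{k-1})-D(p_k,p_{k-1}).$$
Since $\mathbb E_{\pi_k}D(p_k,z)\ge\frac{\mu'}2\|p_k-\mathbb E_{\pi_k}z\|^2$, we obtain
$$\mathbb E_{\pi_k}\langle G(z),z-p_k\rangle\le\eta'+D(p_k,p_{k-1}).$$
Optimality of $p_k$ gives
$$\langle\mathbb E_{\pi_k}G(z),p_k-v\rangle\le D(v,p_{k-1})-D(v,p_k)-D(p_k,p_{k-1}).$$
Adding these two inequalities, for all $v\in\mathcal X$,
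$$\mathbb E_{\pi_k}\langle G(z),z-v\rangle\le D(v,p_{k-1})-D(v,p_k)+\eta'.\tag{8}$$

At $v=z^*$ the left side is nonnegative. Summing (8) and using $D(v,p_0)=\frac{\lambda'}2\|v-c\|^2$ yields
$$|p_k-z^*|^2\le\kappa|c-z^*|^2+K_2\sigma'^2\le(10\kappa^3\tau)^2 .$$
So $c$, $p_k$ and $w^\circ$ all lie within $\varepsilon/100$ of $z^*$ in the norm $|\cdot|$. It follows that $H_{k+1}(w^\circ)$ contains a vector of norm at most $e_\ell+|w^\circ-c|+|p_k-c|\le\varepsilon$. Thus $q^\circ$ is an $\varepsilon$-start for $H_{k+1}$, and the next call is valid. The same argument with $p_0=c$ covers the first call.

Averaging (8) over $k$ gives
$$\mathbb E_\pi\langle G(z),z-v\rangle\le\tfrac\mu{32}\|v-c\|^2+\eta'\qquad\text{for all } v\in\mathcal X.\tag{9}$$
By (3), the new center $\bar z$ satisfies
$$\|\bar z-z^*\|^2\le\tfrac1{32}\|c-z^*\|^2+\eta'/\mu .$$
Since $\lambda'^2\eta'/\mu=M\sigma'^2/2\le\tau^2/2$, the bound (7) persists.

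In the last repetition, both $\|c-z^*\|^2$ and $\|\bar z-z^*\|^2$ are at most $2\eta'/\mu$. Substituting $\|v-c\|^2\le2\|v-\bar z\|^2+16\eta'/\mu$ into (9) shows that $\pi$ is a $2\eta'$-certificate. This proves (ii).

**Location of the plays.** We claim that every call in either phase satisfies two bounds:

- $\lambda\|z_k^*-z^*\|\le3\kappa\rho$;
- the term added to $H$ has dual norm at most $|z-z_k^*|+3\kappa\rho$ at any $z$.

In Phase 1, both follow from $a_k\le3\rho$ and (1). In Phase 2, inequality (1) gives $|z_k^*-w^\circ|\le\kappa\varepsilon$, so $|z_k^*-z^*|\le2\kappa\varepsilon$. The added term has norm at most $|z-c|+|p_{k-1}-c|$, and both bounds follow.

By the induction hypothesis, the two quantities in (iii) are at most $2W'+3\kappa\rho\le3W'=W_\ell$. ∎

### B.3 Proof of Theorem 2

In epoch $j$, set $\varepsilon=2^{-j}$ and call $\mathrm{Solve}_L$ on $A+\varepsilon\nabla\omega(\cdot-x^0)$. Start from the point returned in the previous epoch, or from $x^0$ if $j=0$. By Lemma 5(i) and the diameter bound, this point is a $3\varepsilon$-start. Use online mirror descent with uniform weights as the base dynamics.

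**Gap.** Each level-0 problem has the form $A+B^\circ$, and its solution $v$ lies in its local set. We have $-B^\circ(v)\in A(v)$, and Lemma 5(iii) gives $\|B^\circ(v)\|_*\le\varepsilon+W_L$. Every play of that run is within $W_0$ of $v$. By Lemma 1, its total gap is $O(n^{3/2}\kappa12^L\varepsilon)$.

**Length.** Each level adds a term of dual norm at most 2, so all losses have norm at most $2L+2$. Mirror descent gives each player regret at most $(2L+2)R\sqrt{\kappa m}$ in $m$ rounds. A level-0 run therefore needs $n^2(2\kappa)^{O(L)}M_1^8\varepsilon^{-2}$ rounds.

A level-$\ell$ call makes $O(\kappa M_\ell\Lambda)$ recursive calls, and $\Lambda=O(L\log(2\kappa)+j)$. So the epoch has at most
$$n^2\,(2\kappa\Lambda)^{O(L)}\,M_1^8\,\varepsilon^{-3}\ \text{ rounds},\qquad\text{where } M_1=\varepsilon^{-(4/5)^{L-1}}.$$
It also has at least $2^j$ rounds, so $j=O(\log t)$.

For (a), fix $L=O(\log(1/\xi))$ with $(4/5)^{L-1}\le\xi/2$. For (b), use $L=1+\lceil\log_{5/4}(j+1)\rceil$ in epoch $j$, which makes $M_1\le2$. Solving for $\varepsilon$ in terms of $t$ gives both rates. ∎

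## Appendix C: Proof of Theorem 3

**Proposition 1 (Speed Limit).** Let $r$ be positive and nonincreasing. Suppose
$$\varepsilon=6r(T)\le1,\qquad m=\lfloor\varepsilon^{-2}\rfloor<T,\qquad d\ge4T .$$
Suppose a deterministic dynamics has gap at most $r(t)$ for all $m<t\le T$ in every game of Theorem 3. Then, with $\rho_t=21r(t)$,
$$2\rho_{m+1}+8\sum_{t=m+1}^T\rho_t^3\ge\frac16 .$$

*Proof.* **The base game.** We construct
$$f(x,y)=\phi(x)+\min_{i\le T}\langle b_i,y\rangle,\qquad\phi(x)=\max\{\langle a_1,x\rangle,\dots,\langle a_m,x\rangle,\,-\varepsilon\langle w,x\rangle\}.$$
Each player's feedback comes from the first active piece in the displayed order. We choose the vectors while the dynamics runs:

- In round $t\le m$, choose $a_t$ orthogonal to $a_1,\dots,a_{t-1},x^1,\dots,x^t$.
- After round $m$, choose $w$ orthogonal to $a_1,\dots,a_m,x^1,\dots,x^m$.
- In round $t\le T$, choose $b_t$ orthogonal to $b_1,\dots,b_{t-1},y^1,\dots,y^t$.

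In the $\ell_2$ case, take unit vectors. In the $\ell_1$ case, take an extreme point of the intersection of $[-1,1]^d$ with the required subspace. That subspace has codimension at most $2T\le d/2$, so at least $d/2$ coordinates of the extreme point equal $\pm1$. In both cases, all vectors have dual norm at most 1.

Every piece chosen in round $t$ or later vanishes at the round-$t$ play. So the value and the first active piece depend only on vectors already chosen, and the construction is consistent.

We need two further properties:
$$\Big\|\sum_i\lambda_ib_i\Big\|_*\ge\tfrac13\|\lambda\|_2,\qquad\min_{\mathcal B}\phi\le-\varepsilon/3.\tag{10}$$
The first follows from orthogonality, using $\|\cdot\|_\infty\ge\|\cdot\|_2/\sqrt d$ in the $\ell_1$ case. For the second, evaluate $\phi$ at $w-\varepsilon\sum_ia_i$, divided by $\sqrt2$ in the $\ell_2$ case and by $\sqrt2\,d$ in the $\ell_1$ case. This point lies in $\mathcal B$ because $m\varepsilon^2\le1$.

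Put $s_t=\langle w,x^t\rangle$, so that $s_t=0$ for $t\le m$. The gap in round $T$ is at least $\phi(x^T)-\min\phi\ge\varepsilon(1/3-s_T)$, and it is at most $\varepsilon/6$. Therefore
$$s_T\ge1/6.\tag{11}$$

**An indistinguishable game.** Fix $N$ with $m<N\le T$. Let $b_{i(t)}$ be the piece returned in round $t$, and define
$$\zeta_i=\max\big(\{0\}\cup\{s_t:t<N,\ i(t)=i\}\big).$$
With $\Delta^T$ denoting the probability simplex, let
$$f_N(x,y)=\phi(x)+\min_{\lambda\in\Delta^T}\Big[\sum_i\lambda_i\langle b_i,y\rangle+\big(\langle w,x\rangle-\langle\zeta,\lambda\rangle\big)_+\Big].$$
The bracket is jointly convex in $(x,\lambda)$ and affine in $y$. Hence $f_N$ is convex–concave, and it is 2-Lipschitz in each argument.

We have $f_N\ge f$ everywhere. For $t<N$, putting all the weight of $\lambda$ on $i(t)$ gives
$$f_N(x^t,y)\le\phi(x^t)+\langle b_{i(t)},y\rangle\qquad\text{for all } y .$$
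Thus $f_N(x^t,y^t)=f(x^t,y^t)$. The first inequality shows that the returned subgradient in $x$ is valid for $f_N$. The second shows the same for the supergradient in $y$. With this selection of feedback, the dynamics also plays $(x^N,y^N)$ in round $N$ of the game $f_N$.

We bound the gap of this profile. Since $\zeta\ge0$ and $b_N\perp y^N$,
$$\min_xf_N(x,y^N)\le f_N(0,y^N)=\min_i\langle b_i,y^N\rangle\le0 .$$
By the minimax theorem, (10) and $\phi\ge-\varepsilon$,
$$\max_yf_N(x^N,y)\ge-\varepsilon+\min_{\lambda\in\Delta^T}\Big[\tfrac13\|\lambda\|_2+(s_N-\langle\zeta,\lambda\rangle)_+\Big].$$
The gap is at most $r(N)$, and $\varepsilon\le6r(N)$. So some $\lambda\in\Delta^T$ satisfies
$$\|\lambda\|_2\le\rho_N,\qquad s_N\le\langle\zeta,\lambda\rangle+\rho_N.\tag{12}$$

**The speed limit.** Define $\sigma_t=0$ for all integers $t\le m$, and
$$\sigma_t=2\rho_{m+1}+8\sum_{t'=m+1}^t\rho_{t'}^3\qquad(t>m).$$
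We prove $s_N\le\sigma_N$ by induction on $N$. Let $k=\lfloor1/(4\rho_N^2)\rfloor$.

At most $k$ pieces were returned in the $k$ rounds before $N$. By (12) and Cauchy–Schwarz, $\lambda$ gives them total weight at most $\sqrt k\,\rho_N\le1/2$. These pieces have $\zeta_i\le\sigma_N$, and all others have $\zeta_i\le\sigma_{N-k-1}$. Hence
$$s_N\le\tfrac12\sigma_N+\tfrac12\sigma_{N-k-1}+\rho_N .$$
It remains to check that $\sigma_N-\sigma_{N-k-1}\ge2\rho_N$. If $N-k-1\le m$, the difference is at least $2\rho_{m+1}\ge2\rho_N$. Otherwise it is at least $8(k+1)\rho_N^3\ge2\rho_N$.

This completes the induction, and (11) gives $\sigma_T\ge1/6$. ∎

*Proof of Theorem 3.* For (a), take $r(t)=\frac1{100}(t\ln T)^{-1/3}$. For large $T$ we have $\varepsilon\le1$ and $T^{2/3}\le m<T$. Moreover, $\rho_{m+1}\to0$ and
$$8\sum_{t=m+1}^T\rho_t^3\le8(0.21)^3<\frac1{12}.$$
By Proposition 1, the gap exceeds $r(t)$ in some game and some round $t\in(m,T]$.

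For (b), suppose $\sum_tr(t)^3<\infty$. Replace $r(t)$ by $\max\{r(t),t^{-2/5}\}$, which is still an achievable rate with summable cubes. As $T\to\infty$, we have $m\to\infty$ and $m<T$. The left side of the inequality in Proposition 1 then tends to zero, a contradiction. ∎

## Appendix D: Proof of Theorem 4

Write a play as $(a^t,z^t)$, with $a^t\in[-1,1]$ and $z^t\in\mathbb R^k$, where $k=d-1$. The gap is the suboptimality of the loss.

**The first $m$ rounds.** We answer according to a convex 1-Lipschitz function $q(a)$, initially zero. We maintain the invariant that no play so far minimizes $q$.

If $a^t$ minimizes the current $q$, then before answering we replace $q$ by
$$\max\{q(a),\ \min q+\tau(2\pm a)\}.$$
The sign is $+$ if $a^t>0$ and $-$ otherwise. We choose $\tau\in(0,1)$ with $\min q+3\tau<q(a^s)$ for all $s<t$. The function is unchanged near earlier plays, and they remain suboptimal. Near $a^t$ it equals the new linear piece, which decreases in a feasible direction. So the invariant holds.

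After $m$ rounds, let $q^*=\min q$ and $\Delta=\min_{t\le m}q(a^t)-q^*>0$.

**An unexplored direction.** Let $N=\lceil m^{1/(k-1)}\rceil$ and
$$h=\frac1{2kN^2}\ge\frac{m^{-2/(k-1)}}{8k}.$$
Take a grid with $N+1$ points per side in $[-1/\sqrt k,1/\sqrt k]^{k-1}$ and lift it to the upper unit hemisphere. This gives more than $m$ unit vectors at pairwise distance at least $2\sqrt{2h}$.

If $\|z\|\le1$ and $\langle w,z\rangle>1-h$ for a unit vector $w$, then $\|w-z\|<\sqrt{2h}$. Each play therefore rules out at most one of these vectors. Choose one, $w$, with $\langle w,z^t\rangle\le1-h$ for all $t\le m$.

Fix $\varepsilon\in(0,1/6]$ with $2\varepsilon<\Delta$, and define
$$\phi(a,z)=\max\{q(a),\ q^*+\varepsilon(1-\langle w,z\rangle)\}.$$
This loss agrees with the first $m$ answers and has minimum $q^*$. Continue the dynamics on $\phi$. Put $s_t=\langle w,z^t\rangle$ and $S_t=\max\{1-h,s_1,\dots,s_t\}$, so that $S_m=1-h$.

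Let $T$ be the first round after $m$ with $r(T)\le\varepsilon h/2$. Then $\varepsilon(1-s_T)\le r(T)$, so
$$S_T-S_m\ge h/2.\tag{13}$$

**The speed limit.** For $m<t\le T$, define
$$\phi_t(a,z)=\max\{\phi(a,z),\ q^*+\langle w,z\rangle-S_{t-1}\}.$$
This loss is convex and 1-Lipschitz. It dominates $\phi$ and equals $\phi$ at all earlier plays, so the earlier feedback remains valid. Evaluating it at a minimizer of $q$ and $z=(1-h)w$ shows that $\min\phi_t\le q^*+\varepsilon h$. The guarantee in round $t$ therefore gives
$$S_t-S_{t-1}\le r(t)+\varepsilon h .$$
The right side is at most $3r(t)$ for $t<T$, and at most $\frac32\varepsilon h\le h/4$ for $t=T$. Summing and using (13),
$$\sum_{t>m}r(t)\ge\frac h{12}\ge\frac{m^{-2/(d-2)}}{96\,d}.\qquad∎$$
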